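\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\done}{\hfill$\blacksquare$\par\medskip}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Necessary and sufficient conditions for the existence of maxent distributions under moment inequality constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ishwar and Moulin proved that a closed convex family of densities contains a maximum entropy (maxent) density if the moment of a ``stable'' function is bounded on it. Their hypothesis is replaced here by a strictly weaker one, which is necessary and sufficient for existence in the family and in all its closed convex subfamilies. When it fails, one additional moment inequality destroys existence. An exact min--max formula gives the largest amount of entropy that can be lost. For finitely many measurable moment functions, with no lower bound and no constraint qualification, exact criteria are given for existence at all moment bounds, on a fixed support and on every support. A stable constraint is shown to be necessary for uniformly bounded densities, though not in general. The same method proves a conjecture of Shirokov on the von Neumann entropy.
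\end{abstract}

\section{Introduction}

Suppose that a signal density is known only through bounds on some of its moments. The maxent principle selects the consistent density of largest differential entropy. On a support of infinite volume there may be no such density, because a vanishing amount of probability can carry away a fixed amount of entropy.

Ishwar and Moulin \cite{IM} excluded this by a stabilizing constraint, that is, a bound on the moment of a function $\psi$ such that $e^{-\lambda\psi}$ is integrable for every $\lambda>0$. Their hypothesis passes to subfamilies, so it guarantees existence whatever further measurements are made. We determine exactly which families have this guarantee.

Tops{\o}e \cite{T}, using ideas related to those of Csisz\'ar \cite{C}, showed that entropy-maximizing sequences converge to a center of attraction. Harremo\"es and Tops{\o}e \cite{HT} studied the loss of entropy in this limit on countable alphabets. For finitely many equality constraints, Csisz\'ar and Mat\'u\v{s} \cite{CM} decide existence at a given moment vector from the solution of a dual problem on a face. The role of steepness goes back to Barndorff-Nielsen \cite{BN}, and polynomial moments are analyzed in \cite{J,HLT}. Infinitely many inequalities are treated in \cite{Ta} for cross-entropy, which already has the semicontinuity that differential entropy lacks. Sufficient conditions for convergence of differential entropies are unified in \cite{G}.

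The closest converse results are due to Shirokov. For the von Neumann entropy under one energy constraint, he showed that continuity is equivalent to stability and studied the jumps that occur otherwise \cite{S1,S3}. He also related continuity of the entropy to continuity of a mean energy \cite[Prop.~4]{S1}. In \cite{S2} he proved that a closed convex set on which the \emph{discrete} entropy is continuous satisfies a stable constraint, and conjectured the quantum analogue. For general convex sets these results start from continuity of the entropy. We start from the mere existence of maximizers, and we treat differential entropy, for which stability turns out not to be necessary.

Section~\ref{sec:bg} fixes the terminology. Section~\ref{sec:main} states the results, of which Theorems~\ref{th:exist} and~\ref{th:loss} are the main ones. The proofs are in the appendices.

\section{Background and problem statement}\label{sec:bg}

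{\bf Notation:} $S\subseteq\R^d$ is a closed set of positive, possibly infinite, volume. Functions are measurable, and real-valued unless stated otherwise. Probability density functions (pdfs) vanish outside $S$, and their convergence is in $\mathcal L^1$. We write $\E_\pi[f]=\int f\pi$, $h(\pi)=-\E_\pi[\ln\pi]$ and $D(\pi\|r)=\E_\pi[\ln(\pi/r)]$. Inequalities between vectors are componentwise, $|\cdot|$ is the $\ell^1$ norm, and $\ri$ denotes relative interior.

For a convex collection $F$ of pdfs, $F_0$ is the convex set of its members with finite entropy, and $h(F):=\sup_{F_0}h$. We call $F$ \emph{proper} if $F_0\ne\emptyset$. A \emph{family} is a convex, $\mathcal L^1$-complete collection of pdfs. By Fatou's lemma, any number of inequalities on moments of functions bounded below defines a family. In particular, a further measurement $g\ge0$ with bound $c$ gives the subfamily
\[
F[g,c]:=\{\pi\in F:\E_\pi[g]\le c\}.
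\]

\begin{definition}[Maxent pdf]
A maxent pdf of $F$ is a member $\pi_{ME}\in F_0$ such that $h(\pi)$ exists and is at most $h(\pi_{ME})$ for every $\pi\in F$. By strict concavity there is at most one.
\end{definition}

\begin{definition}[Entropy loss]
Let $G$ be a proper family with $h(G)<\infty$, on which $h$ exists and is less than $+\infty$. All sequences in $G$ with $h(\pi_n)\to h(G)$ converge to one pdf $\pi_G\in G$, the \emph{center} of $G$ (Proposition~\ref{p:center}). Put
\[
\loss(G):=h(G)-h(\pi_G)\ge0.
\]
Then $G$ has a maxent pdf if and only if $\loss(G)=0$.
\end{definition}

\begin{definition}[Stable and reference functions]
A function $\psi$ is \emph{stable} if $\int_Se^{-\lambda\psi}<\infty$ for all $\lambda>0$. It is a \emph{reference function} for $F$ if $\int_Se^{-\psi}<\infty$ and $\E_\pi[\psi^+]<\infty$ for each $\pi\in F$.
\end{definition}

The moment of a reference function is finite on $F_0$, by \eqref{gibbs} below.

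\begin{definition}[Jump]
For $f:F_0\to\R$ and $\pi\in F_0$, let
\[
J_f(\pi):=\lim_{\delta\downarrow0}\ \sup\{f(\rho)-f(\pi):\rho\in F_0,\ \|\rho-\pi\|_1<\delta\}\ \ge 0.
\]
For a reference function $\psi$, $J_\psi$ denotes the jump of $\pi\mapsto\E_\pi[\psi]$.
\end{definition}

The existence theorem of Ishwar and Moulin \cite[Thms.~III.3 and III.5]{IM} says that a proper family $F$ has a maxent pdf if, for some stable $\psi$ and real $L,u$,
\begin{equation}\label{IM}
L\le\E_\pi[\psi]\le u\qquad\text{for all }\pi\in F.
\end{equation}
Their corollaries concern finitely many measurement functions $\phi=(\phi_1,\dots,\phi_m)$. For $T\subseteq S$ and $u\in\R^m$ put
\[
\Omega(T,u):=\{\text{pdfs }\pi\text{ on }T:\ \E_\pi|\phi|<\infty,\ \E_\pi[\phi]\le u\}.
\]
They obtain a maxent pdf in $\Omega(S,u)$ when all $\phi_\gamma$ are bounded below, one of them is stable, and $\{\phi\le u\}\cap S$ has positive volume. We seek exact conditions in both settings.

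\section{Existence of the maxent distribution}\label{sec:main}

The first two theorems are proved in Appendix~\ref{app:gen}.

\begin{theorem}[Existence in general families]\label{th:exist}
For a proper family $F$ the following are equivalent.
\begin{itemize}
\item[(a)] $F$ has a reference function whose moment is upper semicontinuous on $F_0$.
\item[(b)] On $F$, the entropy exists, is less than $+\infty$, and is upper semicontinuous.
\item[(c)] Every proper subfamily of $F$, including $F$ itself, has a maxent pdf.
\item[(d)] Every proper subfamily of the form $F[g,c]$, with $g\ge0$, has a maxent pdf.
\end{itemize}
\end{theorem}

This is the case of zero loss in the following formula.

\begin{theorem}[Exact entropy loss]\label{th:loss}
Let $F$ be a proper family on which $h$ exists and is less than $+\infty$. Then $h(F)<\infty$ and
\begin{equation}\label{minmax}
\sup_{g,c}\ \loss(F[g,c])=\sup_G\ \loss(G)=\sup_{F_0}J_h=\min_\psi\ \sup_{F_0}J_\psi<\infty .
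\end{equation}
Here $F[g,c]$ and $G$ range over proper subfamilies, and $\psi$ over reference functions. The first supremum may be restricted to $g\ge0$ whose moment is bounded and continuous on $F$. Moreover, one reference function $\psi_*$ satisfies $J_{\psi_*}=J_h$ at every point of $F_0$.
\end{theorem}

\begin{remark}\label{r:IM}
Under \eqref{IM}, each $\lambda\psi$ with $\lambda>0$ is a reference function with jumps at most $\lambda(u-L)$. So \eqref{minmax} vanishes, (a)--(d) hold, and the theorem of \cite{IM} follows. Condition (a) asks for integrability at only one value of $\lambda$, and the next example shows that it is strictly weaker.
\end{remark}

\begin{example}\label{ex:strict}
Partition $S=[0,\infty)$ into intervals $A_n$ of length $e^n$ $(n\ge0)$ and $B_n$ of length $e^{-3n}$ $(n\ge1)$. Write $U_A$ for the uniform pdf on $A$. Let $F$ consist of the pdfs
\[
w_0U_{A_0}+\sum_{n\ge1}\frac{w_n}2(U_{A_n}+U_{B_n}),\qquad w_n\ge0,\quad\sum_nw_n=1,\quad\sum_nnw_n\le1.
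\]
This is a proper family. Let $\psi=2n$ on $A_n$ and $\psi=-2n$ on $B_n$. Then $e^{-\psi}$ is integrable, and on $F$ we have $\E_\pi[\psi^+]\le1$ and $\E_\pi[\psi]=0$. Hence (a) holds.

Now let $\chi$ be stable, with averages $a_n$ on $A_n$ and $b_n$ on $B_n$, and put $z_\lambda=\ln\int_Se^{-\lambda\chi}$. Jensen's inequality gives $b_n\ge-3n-z_1$, and $a_n\ge(n-z_\lambda)/\lambda$ for all $\lambda>0$. For $w_n=1/n$ and $w_0=1-1/n$, the moment of $\chi$ is $(1-1/n)a_0+(a_n+b_n)/(2n)$, which tends to $+\infty$. So \eqref{IM} fails for every stable function. A similar cancellation along a sequence of pdfs appears in \cite{G}.
\end{example}

We turn to finitely many arbitrary measurement functions, for which $\Omega(S,u)$ need not be complete. For $T\subseteq S$ of positive volume, put
\[
Z_T(\lambda):=\int_Te^{-\lambda\cdot\phi},\qquad K_T:=\{\lambda\in\R^m:\lambda\ge0,\ Z_T(\lambda)<\infty\}.
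\]

\begin{definition}[Faces]
The set $S$ is a face. If $T$ is a face, $\mu\ge0$, and $\mu\cdot\phi\ge c$ a.e.\ on $T$, then $T\cap\{\mu\cdot\phi=c\}$ is a face provided it has positive volume. Every face arises in finitely many such steps.
\end{definition}

For real-analytic $\phi$ on $\R^d$, the only face is $S$.

\begin{definition}[Steepness]
We call $\phi$ \emph{steep on $T$} if $K_T$ has an interior point and, for every $\lambda\in K_T$ with $\int_T|\phi|e^{-\lambda\cdot\phi}<\infty$ and every $v\in\R^m$,
\begin{equation}\label{steep}
v\cdot(\mu-\lambda)\ge0\ \text{ for all }\mu\in K_T\quad\Longrightarrow\quad v\ge0\ \text{ and }\ v\cdot\lambda=0 .
\end{equation}
Equivalently, a hyperplane supporting $K_T$ at such a $\lambda$ supports the whole nonnegative orthant.
\end{definition}

The next two results are proved in Appendix~\ref{app:fin}, by adapting the duality and face methods of \cite{BN,CM} to inequalities.

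\begin{theorem}[Existence on a fixed support]\label{th:fixed}
Every proper $\Omega(S,u)$, $u\in\R^m$, has a maxent pdf if and only if $\phi$ is steep on every face. In that case
\[
\pi_{ME}={\bf1}_T\,e^{-\lambda\cdot\phi}/Z_T(\lambda),\qquad\lambda\cdot(u-\E_{\pi_{ME}}[\phi])=0,
\]
where $T$ is a face carrying every member of $\Omega(S,u)$ and $\lambda\in K_T$.
\end{theorem}

\begin{corollary}[Existence on every support]\label{c:joint}
Every proper $\Omega(T,u)$, with $T\subseteq S$ closed and $u\in\R^m$, has a maxent pdf if and only if
\begin{equation}\label{joint}
\int_Se^{-\lambda\cdot\phi}<\infty\qquad\text{for all }\lambda\in(0,\infty)^m .
\end{equation}
\end{corollary}

\begin{remark}
Condition \eqref{joint} holds under the hypotheses of \cite[Cors.~III.4 and III.6]{IM}. It requires no lower bound and no individually stable function, and $\{\phi\le u\}$ may be empty. For instance, it covers $\phi=(x^3,-x^2,x^4)$ on $\R$.
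\end{remark}

In two common situations, the phenomenon of Example~\ref{ex:strict} cannot occur. The remaining results are proved in Appendix~\ref{app:stab}.

\begin{theorem}[Necessity of a stabilizing constraint]\label{th:stab}
Let $F$ be a proper family such that either
\begin{itemize}
\item[(i)] $\sup_{\pi\in F}\|\pi\|_\infty<\infty$, or
\item[(ii)] $F=\Omega(S,u)$, each $\phi_\gamma$ is bounded below, and some member of $F_0$ satisfies all the constraints strictly.
\end{itemize}
Then conditions (a)--(d) of Theorem~\ref{th:exist} hold if and only if \eqref{IM} holds for some stable $\psi$. In case (ii) they hold if and only if $\sum_\gamma\phi_\gamma$ is stable, and whenever $K_S\neq\emptyset$,
\begin{equation}\label{explicit}
J_h(\pi)=\inf_{\lambda\in K_S}\lambda\cdot(u-\E_\pi[\phi]),\qquad\pi\in F_0 .
\end{equation}
\end{theorem}

\begin{remark}
In case (ii) with $m=1$, the worst loss \eqref{minmax} equals $(\inf K_S)(u-\operatorname{ess\,inf}_S\phi)$. Take $\phi(x)=\ln(1+|x|)$ on $S=\R^d$, so that $K_S=(d,\infty)$. By Theorem~\ref{th:fixed}, a maxent pdf exists for every $u>0$. Yet one more measurement can cause a loss arbitrarily close to $d\cdot u$. In particular, (a)--(d) are not necessary for existence in one isolated family.
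\end{remark}

The construction of $\psi_*$ also works for density operators, and it yields the statement conjectured in \cite{S2}.

\begin{proposition}\label{p:quantum}
Let $F$ be a closed convex set of density operators on a separable Hilbert space, on which the von Neumann entropy is finite and continuous. Then some positive self-adjoint operator $\chi$ satisfies $\Tr e^{-\lambda\chi}<\infty$ for all $\lambda>0$ and $\sup_{\rho\in F}\Tr\rho\chi<\infty$.
\end{proposition}

\appendices

\section{Preliminaries}

\begin{fact}[Cross-entropy \cite{P,C}]\label{f:D}
$D(\pi\|r)$ is jointly lower semicontinuous, and $D(\pi\|r)\ge\frac12\|\pi-r\|_1^2$.
\end{fact}

Let $Z=\int_Te^{-\psi}<\infty$ and $r={\bf1}_Te^{-\psi}/Z$, and let $\pi$ be a pdf on $T$ with $\E_\pi[\psi^+]<\infty$. In $-\ln\pi=\psi+\ln Z-\ln(\pi/r)$, each summand has a $\pi$-integrable positive part. So $h(\pi)$ exists in $[-\infty,\infty)$ and
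\begin{equation}\label{gibbs}
h(\pi)=\E_\pi[\psi]+\ln Z-D(\pi\|r).
\end{equation}

\begin{fact}[Koml\'os \cite{K}]\label{f:K}
For any pdfs $p_1,p_2,\dots$ there are finite convex combinations $\rho_n$ of $p_n,p_{n+1},\dots$ that converge a.e.\ to a function $\rho\ge0$ with $\int\rho\le1$.
\end{fact}

\begin{fact}[Ekeland \cite{E}]\label{f:E}
Let $\Phi$ be continuous and bounded below on a complete metric space, and let $\epsilon>0$. Then there is a point $a$ with $\Phi(b)\ge\Phi(a)-\epsilon\,\mathrm{dist}(a,b)$ for all $b$.
\end{fact}

\begin{fact}[Fenchel--Moreau {\cite[Ch.~I]{ET}}]\label{f:FM}
Let $f$ be real-valued, concave and bounded above on a convex subset of a Banach space. Its upper semicontinuous hull $f+J_f$ is the pointwise infimum of its continuous affine majorants.
\end{fact}

In a separable space countably many majorants $\alpha$ suffice, by the Lindel\"of property applied to the open sets $\{(x,t):\alpha(x)<t\}$.

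\begin{fact}[{\cite[Thm.~20.2, Thm.~28.2, Cor.~23.8.1]{R}}]\label{f:R}
Let $M,M'\subseteq\R^m$ be nonempty and convex.
\begin{itemize}
\item[(i)] If $M'$ is polyhedral and misses $\ri M$, then some hyperplane separates $M'$ from $M$ and does not contain $M$.
\item[(ii)] Let $\theta:M\to\R$ be concave, let some $y\in\ri M$ satisfy $y\le u$, and let $V=\sup\{\theta(y):y\in M,\,y\le u\}$ be finite. Then $V=\sup_{y\in M}[\theta(y)-\lambda\cdot(y-u)]$ for some $\lambda\ge0$.
\item[(iii)] If $\ri M$ meets $\ri M'$, the normal cone of $M\cap M'$ at a point is the sum of the normal cones of $M$ and $M'$ there.
\end{itemize}
\end{fact}

The following is Tops{\o}e's argument \cite{T} with an affine term added.

\begin{proposition}\label{p:center}
Let $C$ be a nonempty convex set of pdfs of finite entropy, let $\alpha:C\to\R$ be affine, and put $f=h-\alpha$. Suppose that $P=\sup_Cf<\infty$. Then there is a pdf $r$ to which every maximizing sequence of $f$ converges, and $f(\pi)+D(\pi\|r)\le P$ for all $\pi\in C$.
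\end{proposition}

\emph{Proof:} For $\sigma=t\pi+(1-t)\rho$,
\begin{equation}\label{mix}
f(\sigma)=tf(\pi)+(1-t)f(\rho)+tD(\pi\|\sigma)+(1-t)D(\rho\|\sigma).
\end{equation}
Taking $t=1/2$ gives $\frac18\|\pi-\rho\|_1^2\le P-\frac12f(\pi)-\frac12f(\rho)$. So maximizing sequences are Cauchy and share a limit $r$. Next take $t=1/n$ and $\rho=\rho_n$ with $f(\rho_n)\ge P-n^{-2}$. Then $f(\pi)+D(\pi\|\sigma_n)\le P+1/n$ and $\sigma_n\to r$. Fact~\ref{f:D} finishes the proof.\done

\section{Proof of the general existence theorems}\label{app:gen}

\begin{proposition}\label{p:ell}
Let $F$ be a nonempty family on which $h$ exists and is less than $+\infty$. Then there is $\ell_0\ge0$ with $\int_Se^{-\ell_0}\le1$ and $\beta:=\sup_F\E_\pi[\ell_0]<\infty$.
\end{proposition}

\emph{Proof:} The function $\eta(t)=(1+t)\ln(1+t)-t\ln t$ is nonnegative, increasing and concave on $[0,\infty)$, with $\eta'(t)=\ln(1+1/t)$. It satisfies
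\[
t\eta'(t)\le\eta(t)\le(-t\ln t)^++2t.
\]
Hence $N(\pi):=\int\eta(\pi)$ is finite, nonnegative and concave on $F$. Its supremum $N^*$ is finite. Otherwise we could choose $N(\pi_n)\ge4^n$, and $\pi=\sum_{n\ge1}2^{-n}\pi_n\in F$ would satisfy $N(\pi)\ge2^n$ for all $n$.

By Fact~\ref{f:K} and concavity, there are $\rho_n\in F$ with $N(\rho_n)\ge N^*-n^{-2}$ and $\rho_n\to\rho$ a.e. Fix $\pi\in F$ and put $\sigma_n=(1-1/n)\rho_n+\pi/n$ for $n\ge2$. The tangent inequality at $\sigma_n$, together with $\rho_n\le2\sigma_n$, gives
\[
\eta'(\sigma_n)\pi\le n[\eta(\sigma_n)-\eta(\rho_n)]+\eta'(\sigma_n)\rho_n\le n[\eta(\sigma_n)-\eta(\rho_n)]+2\eta(\sigma_n).
\]
Where $\sigma_n=0$, all terms are zero. Integration gives $\E_\pi[\eta'(\sigma_n)]\le1/n+2N^*$, and Fatou's lemma gives $\E_\pi[\eta'(\rho)]\le2N^*$.

Take a pdf $p$ that is positive on $S$, and set $\ell_0=\eta'(\rho+p)+\ln2$. This function works, because $\eta'$ is decreasing and $e^{-\eta'(t)}\le t$.\done

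\subsection{Proof of Theorem~\ref{th:loss}}

Take $\ell_0$ and $\beta$ from Proposition~\ref{p:ell}, and let $r_0$ be the pdf on $S$ proportional to $e^{-\ell_0}$. By \eqref{gibbs},
\begin{equation}\label{Dbound}
D(\pi\|r_0)\le\beta-h(\pi),\qquad\pi\in F,
\end{equation}
so $h(F)\le\beta$. Since $\ell_0\ge0$, \eqref{gibbs} also shows that $h(\pi)$ is finite whenever $D(\pi\|r_0)$ is. Lower semicontinuity of $D$ therefore gives
\begin{equation}\label{limit}
\pi_n\to\pi\text{ in }F\ \text{ and }\ \inf_nh(\pi_n)>-\infty\quad\Longrightarrow\quad\pi\in F_0 .
\end{equation}

\emph{Step 1: upper bounds.} If $G$ is a proper subfamily, then $\pi_G\in F_0$ by \eqref{limit}, and so $\loss(G)\le J_h(\pi_G)$. If $\psi$ is a reference function, then \eqref{gibbs} and Fact~\ref{f:D} give $J_h\le J_\psi$. Also $J_{\ell_0}\le\beta$. Thus the four quantities in \eqref{minmax}, with an infimum in the last, are finite and nondecreasing from left to right.

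\emph{Step 2: an optimal reference function.} By Fact~\ref{f:FM} there are continuous affine functions $\alpha_k\ge h$, $k\ge1$, with $\inf_k\alpha_k=h+J_h$ on $F_0$. Proposition~\ref{p:center} supplies pdfs $r_k$ with
\begin{equation}\label{rk}
h(\rho)+D(\rho\|r_k)\le\alpha_k(\rho),\qquad\rho\in F_0 .
\end{equation}
On $S$ put
\[
r=\sum_{k\ge0}2^{-k-1}r_k,\qquad\psi_*=-\ln r,\qquad w_k=\ln(r/r_k).
\]
Since $r\ge r_0/2$, the function $\psi_*$ is a reference function. The function $w_k$ may take the value $+\infty$, but it is bounded below. Its moment is therefore lower semicontinuous by Fatou's lemma. For $\rho\in F_0$, \eqref{rk} gives
\[
h(\rho)\le\E_\rho[\psi_*]+\E_\rho[w_k]\le\alpha_k(\rho),
\]
with all terms finite. Hence, as $\rho\to\pi$ in $F_0$,
\[
\limsup\E_\rho[\psi_*]\le\alpha_k(\pi)-\E_\pi[w_k]\le\E_\pi[\psi_*]+\alpha_k(\pi)-h(\pi).
\]
Taking the infimum over $k$ gives $J_{\psi_*}\le J_h$. By Step 1, $J_{\psi_*}=J_h$.

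\emph{Step 3: choice of one measurement.} Fix $q\in F_0$ and $\epsilon>0$. It remains to find $g$ and $c$ with $\loss(F[g,c])\ge J_h(q)-4\epsilon$. We use an infinite positive combination of bounded functions, in the spirit of Simons' inequality \cite{Si}.

For $R>0$ and $0<s<1$ let
\[
\ell=\max\{-R,\ -\ln((1-s)q+se^{-\ell_0})\}.
\]
Then $\int_Se^{-\ell}\le1$ and $-R\le\ell\le\ell_0-\ln s$. Choose $R$ large and $s$ small, so that
\[
\E_q[\ell]\le\E_q[\max\{-R,-\ln q\}]-\ln(1-s)\le h(q)+\epsilon .
\]
Put $\tau=h(q)+3\epsilon$ and $k_n=\min\{\ell,n\}-\tau$ for $n\ge1$. Each $k_n$ is bounded, $\E_q[k_n]\le-2\epsilon$, and $|k_n|\le|\ell|+|\tau|$. In particular $\sup_n\sup_F\E_\pi|k_n|<\infty$.

For a nonnegative summable sequence $a=(a_n)$ define
\[
g_a=\sum_na_nk_n,\qquad f_a(\pi)=h(\pi)-\E_\pi[g_a],\qquad\Phi(a)=\sup_{F_0}f_a .
\]
The function $g_a$ is finite and bounded below. The series $\sum_na_n\E_\pi[k_n]$ converges uniformly on $F$, so the moment of $g_a$ is bounded and continuous on $F$. The function $\Phi$ is Lipschitz in the $\ell^1$ norm, and $\Phi(a)\ge f_a(q)\ge h(q)$. By Fact~\ref{f:E} we may fix $a$ such that
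\[
\Phi(b)\ge\Phi(a)-\epsilon|b-a|\qquad\text{for all nonnegative summable }b.
\]
By Proposition~\ref{p:center}, the maximizing sequences of $f_a$ have a common limit $\sigma\in F$.

Fix $n$, and let $b$ be $a$ with $a_n$ replaced by $a_n+t$, where $t\ne0$ and $t\ge-a_n$. Choose $\pi_t\in F_0$ with $f_b(\pi_t)\ge\Phi(b)-t^2$. Then
\[
f_a(\pi_t)-t\,\E_{\pi_t}[k_n]\ge\Phi(a)-\epsilon|t|-t^2 .
\]
As $t\to0$, this shows that $f_a(\pi_t)\to\Phi(a)$, so $\pi_t\to\sigma$. It also shows that $t\,\E_{\pi_t}[k_n]\le\epsilon|t|+t^2$. Since $k_n$ is bounded, we conclude that
\begin{equation}\label{first}
\E_\sigma[k_n]\le\epsilon\ \text{ for all }n,\qquad\E_\sigma[k_n]\ge-\epsilon\ \text{ if }a_n>0 .
\end{equation}
Let $n\to\infty$ in the first inequality. Monotone convergence and \eqref{gibbs} give
\begin{equation}\label{low}
h(\sigma)\le\E_\sigma[\ell]\le\tau+\epsilon=h(q)+4\epsilon .
\end{equation}

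\emph{Step 4: the loss caused by this measurement.} Put $c=\E_\sigma[g_a]$ and $G=\{\pi\in F:\E_\pi[g_a]\le c\}$. Adding one constant to both $g_a$ and $c$ shows that $G$ has the required form. If $a=0$, then $G=F$. If $a\ne0$, then \eqref{first} gives
\[
\E_q[g_a]\le-2\epsilon|a|<-\epsilon|a|\le c.
\]
In both cases $G$ contains every member of $F$ close enough to $q$. Therefore $G$ is proper and
\begin{equation}\label{high}
h(G)\ge h(q)+J_h(q).
\end{equation}

We check that $\pi_G=\sigma$. On $G_0$ we have $h\le\Phi(a)+c$. Let $(\pi_j)$ be a maximizing sequence of $f_a$. Then $\pi_j\to\sigma$, so $\E_{\pi_j}[g_a]\to c$ by continuity, and $h(\pi_j)\to\Phi(a)+c$. Since $q$ satisfies the constraint strictly or $G=F$, there are $t_j\to0$ with $(1-t_j)\pi_j+t_jq\in G$. By concavity these pdfs form an entropy-maximizing sequence in $G$, and they converge to $\sigma$.

Now \eqref{low} and \eqref{high} give $\loss(G)\ge J_h(q)-4\epsilon$.\done

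\subsection{Proof of Theorem~\ref{th:exist}}

Each condition implies that $h$ exists and is less than $+\infty$ on $F$. For (a) this follows from \eqref{gibbs}, and for (c) and (d) from the choice $F=F[0,0]$. So Theorem~\ref{th:loss} applies. By \eqref{limit}, upper semicontinuity of $h$ on $F$ is equivalent to $J_h=0$ on $F_0$. Thus (d), (c), (b), (a) say, respectively, that the four equal quantities in \eqref{minmax} vanish.\done

\section{Proofs for finitely many constraints}\label{app:fin}

Let $T\subseteq S$ have positive volume. Let $\mathcal P_T$ be the set of pdfs on $T$ with finite entropy and $\E_\pi|\phi|<\infty$. The set $M_T=\{\E_\pi[\phi]:\pi\in\mathcal P_T\}$ is nonempty and convex. Testing with uniform pdfs on bounded sets where $\phi$ is bounded shows that
\begin{equation}\label{half}
\mu\cdot y\ge c\text{ for all }y\in M_T\quad\Longleftrightarrow\quad\mu\cdot\phi\ge c\text{ a.e.\ on }T .
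\end{equation}
If $\pi\in\mathcal P_T$ is positive on $T$, then $\E_\pi[\phi]\in\ri M_T$. Indeed, by \eqref{half}, any hyperplane supporting $M_T$ at this point contains $\phi(x)$ for a.e.\ $x\in T$, and hence contains $M_T$.

\begin{proposition}[Duality]\label{p:dual}
Let $g$ be bounded, and let some $y\in\ri M_T$ satisfy $y\le u$. If
\[
V:=\sup\{h(\pi)-\E_\pi[g]:\pi\in\mathcal P_T,\ \E_\pi[\phi]\le u\}
\]
is finite, then $V=\min_{\lambda\ge0}\big[\lambda\cdot u+\ln\int_Te^{-g-\lambda\cdot\phi}\big]$.
\end{proposition}

\emph{Proof:} Let $\theta(y)=\sup\{h(\pi)-\E_\pi[g]:\pi\in\mathcal P_T,\ \E_\pi[\phi]=y\}$. This function is concave and exceeds $-\infty$ on $M_T$. It is finite at a relative interior point, hence everywhere on $M_T$. For each $\lambda\ge0$,
\[
V\le\lambda\cdot u+\sup_{\mathcal P_T}\big(h(\pi)-\E_\pi[g+\lambda\cdot\phi]\big),
\]
and Fact~\ref{f:R}(ii) gives equality for some $\lambda\ge0$. The last supremum equals $\ln\int_Te^{-g-\lambda\cdot\phi}$. The upper bound follows from \eqref{gibbs}. For the lower bound, normalize $e^{-g-\lambda\cdot\phi}$ on $T\cap\{|x|+|\phi(x)|\le n\}$ and let $n\to\infty$.\done

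\subsection{Proof of Theorem~\ref{th:fixed}}

\emph{Sufficiency.} Let $\Omega=\Omega(S,u)$ be proper. Since $K_S\ne\emptyset$, \eqref{gibbs} shows that $h$ exists and is bounded above on $\Omega$. Among the faces carrying all members of $\Omega$, choose $T$ with $\dim M_T$ minimal.

Suppose that $\{y:y\le u\}$ misses $\ri M_T$. By Fact~\ref{f:R}(i), there are $\mu\ge0$ and $c\ge\mu\cdot u$ such that $\mu\cdot y\ge c$ on $M_T$, with strict inequality somewhere. By \eqref{half}, every member of $\Omega$ is carried by $T'=T\cap\{\mu\cdot\phi=c\}$. Then $T'$ is a face with $\dim M_{T'}<\dim M_T$, a contradiction.

So Proposition~\ref{p:dual} applies with $g=0$. Let $\lambda\in K_T$ attain the minimum, and put $r={\bf1}_Te^{-\lambda\cdot\phi}/Z_T(\lambda)$. For $\mu\in K_T$ let $X=(\mu-\lambda)\cdot(\phi-u)$. By minimality and convexity of $K_T$,
\[
1\le\E_r[e^{-tX}]<\infty,\qquad0<t\le1 .
\]
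As $t\downarrow0$, the $r$-integrable functions $(1-e^{-tX})/t$ increase to $X$. Hence $X$ is $r$-integrable and $\E_r[X]\le0$. Since $K_T$ has an interior point, it follows that $\E_r|\phi|<\infty$, and $v=u-\E_r[\phi]$ satisfies the premise of \eqref{steep}. So $v\ge0$ and $v\cdot\lambda=0$. Thus $r\in\Omega$ and $h(r)=\lambda\cdot u+\ln Z_T(\lambda)=h(\Omega)$.

\emph{Necessity.} Assume that every proper $\Omega(S,u)$ has a maxent pdf. Let $\Lambda_T=\{\mu\in\R^m:Z_T(\mu)<\infty\}$, a convex set.

\emph{Claim.} Let $T$ be a face, and let $\lambda\in K_T$ satisfy $\int_T|\phi|e^{-\lambda\cdot\phi}<\infty$. If $v\cdot(\mu-\lambda)\ge0$ for all $\mu\in\Lambda_T$, then $v\ge0$ and $v\cdot\lambda=0$.

To prove this, let $r={\bf1}_Te^{-\lambda\cdot\phi}/Z_T(\lambda)$ and $y=\E_r[\phi]\in\ri M_T$. If $w$ is orthogonal to $M_T-y$, then $w\cdot\phi$ is a.e.\ constant on $T$ by \eqref{half}. So $\lambda\pm w\in\Lambda_T$, and $v\cdot w=0$. Therefore $v$ is parallel to the affine hull of $M_T$, and $u:=y+tv\in\ri M_T$ for some $t>0$.

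Each pair $(\mu,c)$ used to construct the face $T$ satisfies $\mu\cdot u=c$, because $u\in M_T$. By induction along the construction, all members of $\Omega(S,u)$ are carried by $T$. For $\mu\in\Lambda_T$, Jensen's inequality gives
\[
\mu\cdot u+\ln Z_T(\mu)\ge\lambda\cdot u+\ln Z_T(\lambda)+t\,v\cdot(\mu-\lambda).
\]
So $\lambda$ attains the minimum in Proposition~\ref{p:dual}, and the maxent pdf $\pi$ of $\Omega(S,u)$ has entropy $\lambda\cdot u+\ln Z_T(\lambda)$. By \eqref{gibbs},
\begin{equation}\label{gap}
\lambda\cdot(u-\E_\pi[\phi])+D(\pi\|r)=0 .
\end{equation}
Both terms are nonnegative. Hence $\pi=r$, $y\le u$ and $\lambda\cdot(u-y)=0$, which proves the claim.

We next show that $K_S$ has an interior point. Take any $u\in\ri M_S$ and a minimizer $\lambda\in K_S$ in Proposition~\ref{p:dual}. Then \eqref{gap} holds with $T=S$, so $r$ is the maxent pdf and has finite moments. The claim therefore applies at this $\lambda$. If $\Lambda_S$ lay in a hyperplane with normal $v\ne0$, the claim would give both $v\ge0$ and $-v\ge0$. So $\Lambda_S$ has nonempty interior. If that interior missed the open orthant, separation would give $v\ne0$ with $v\le0$ and $v\cdot(\mu-\lambda)\ge0$ on $\Lambda_S$, again contradicting the claim.

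So $K_S$ has an interior point, and so does every $K_T\supseteq K_S$. Finally, let $v$ satisfy the premise of \eqref{steep} on a face $T$. By Fact~\ref{f:R}(iii), $v=v_1+v_2$, where $v_1$ is as in the claim, $v_2\ge0$ and $v_2\cdot\lambda=0$. Hence \eqref{steep} holds.\done

\subsection{Proof of Corollary~\ref{c:joint}}

Under \eqref{joint}, $K_{T'}$ contains the open orthant for every $T'\subseteq S$ of positive volume. So $\phi$ is steep on all such sets, and Theorem~\ref{th:fixed} applies with $T$ in place of $S$.

Conversely, assume existence for all $T$ and $u$. Then $K_S\ne\emptyset$ by Theorem~\ref{th:fixed}, so each set $S\cap\{|\phi|\le j\}$ has finite volume. Suppose that $Z_S(\lambda)=\infty$ for some $\lambda\in(0,\infty)^m$. Choose $s\in\{\pm1\}^m$ such that the measure $\nu$ with density $e^{-\lambda\cdot\phi}$ on $S'=S\cap\{s\cdot\phi=|\phi|\}$ is infinite. By compactness of $S\cup\{\infty\}$, some point $x_*$ of this set has only neighborhoods of infinite $\nu$-measure. Let $U_n$ be neighborhoods shrinking to $x_*$.

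Each set $W_j=S'\cap\{j\le|\phi|<j+1\}$ has finite $\nu$-measure. So for each $n$ we have $\nu(U_n\cap W_j)>j^{-3}$ for infinitely many $j$. Choose $1\le j_1<j_2<\cdots$ and compact sets $A_n\subseteq U_n\cap W_{j_n}$ with $\nu(A_n)=j_n^{-3}$. The closure $T\subseteq S$ of $\bigcup_nA_n$ adds at most the point $x_*$. Thus, for every $\delta>0$,
\[
\int_T(1+|\phi|)e^{-\lambda\cdot\phi}\le\sum_n\frac{j_n+2}{j_n^3}<\infty,\qquad Z_T(\lambda-\delta s)\ge\sum_n\frac{e^{\delta j_n}}{j_n^3}=\infty .
\]
So $\lambda$ belongs to $K_T$ and lies on its boundary, and some $v\ne0$ satisfies the premise of \eqref{steep}. The conclusion of \eqref{steep} is impossible, because all entries of $\lambda$ are positive. This contradicts Theorem~\ref{th:fixed} on $T$.\done

\section{Necessity of a stabilizing constraint}\label{app:stab}

\subsection{Proof of Theorem~\ref{th:stab}}

Sufficiency of \eqref{IM} is Remark~\ref{r:IM}.

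\emph{Case (i).} Let $\psi$ be as in (a). The entropy is bounded below on $F$, so $F=F_0$, and $D(\cdot\|r_0)$ is bounded on $F$ by \eqref{Dbound}. The ratios $\pi/r_0$ are therefore uniformly integrable under $r_0$. By the Dunford--Pettis theorem, the closed convex set $F$ is weakly compact.

The moment of $\psi^-$ is continuous on $F$, because $\psi^-\le e^{-\psi}$ is integrable and the pdfs are uniformly bounded. Hence the affine functions
\[
\E_\pi[(\psi-n)^+]=\E_\pi[\psi]+\E_\pi[\psi^-]-\E_\pi[\min\{\psi^+,n\}]
\]
are upper semicontinuous on $F$, and they decrease to zero. For $\epsilon>0$, the sets where they are at least $\epsilon$ are closed and convex, hence weakly compact. These sets are nested with empty intersection, so one of them is empty.

We can thus choose integers $n_1<n_2<\cdots$ with $\sup_F\E_\pi[(\psi-n_j)^+]\le2^{-j}$. As in the de la Vall\'ee-Poussin criterion, put
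\begin{equation}\label{chi}
\chi=\sum_{j\ge1}(\psi-n_j)^+ .
\end{equation}
Then $0\le\E_\pi[\chi]\le1$ on $F$. Also $\chi\ge j(\psi-n_j)$, so $e^{-\chi/j}\le e^{n_j}e^{-\psi}$ for every $j$. Since $\chi\ge0$, it is stable.

\emph{Case (ii).} Strict feasibility gives a point $y\in\ri M_S$ with $y\le u$. If $K_S=\emptyset$, Proposition~\ref{p:dual} forces $h(F)=\infty$, and all the conditions fail. So assume $K_S\neq\emptyset$.

For $\lambda\in K_S$, the function $\lambda\cdot\phi$ is a reference function. Hence $J_h(\pi)\le J_{\lambda\cdot\phi}(\pi)\le\lambda\cdot(u-\E_\pi[\phi])$.

For the reverse inequality, write a continuous affine majorant of $h$ on $F_0$ as $\pi\mapsto\E_\pi[g]$ with $g$ bounded. Proposition~\ref{p:dual} gives $\lambda\ge0$ with $\lambda\cdot u+\ln\int_Se^{-g-\lambda\cdot\phi}\le0$. Then $\lambda\in K_S$, and \eqref{gibbs} yields
\[
\E_\pi[g]-h(\pi)\ge\lambda\cdot(u-\E_\pi[\phi]).
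\]
Fact~\ref{f:FM} now proves \eqref{explicit}.

If (b) holds, then \eqref{explicit} at a strictly feasible pdf shows that $K_S$ contains arbitrarily small vectors. Since $\phi$ is bounded below, $K_S$ contains every vector that dominates one of its members. So $\sum_\gamma\phi_\gamma$ is stable. Its moment is bounded on $F$, so its stability gives \eqref{IM}.\done

\subsection{Proof of Proposition~\ref{p:quantum}}

Write $h$ for the von Neumann entropy, and use the trace norm. Since $h$ is nonnegative, concave and finite on $F$, it is bounded there, by the argument used for $N$ in Proposition~\ref{p:ell}. Identity \eqref{mix} and Fact~\ref{f:D} hold for quantum relative entropy \cite{OP}, and hence so does Proposition~\ref{p:center}. As in \eqref{rk}, we get continuous affine functions $\alpha_k$ with $\inf_k\alpha_k=h$ on $F$, and states $r_k$ with
\[
h(\rho)\le\Tr\rho H_k\le\alpha_k(\rho)\quad\text{on }F,\qquad H_k:=-\ln r_k .
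\]
We may take every $r_k$ faithful. Indeed, by operator monotonicity of the logarithm, mixing in a faithful state with weight $\delta$ raises the upper bound by at most $-\ln(1-\delta)$. Use all $\delta=1/2,1/3,\dots$ and renumber.

Put $H=-\ln\sum_{k\ge1}2^{-k}r_k$. Operator monotonicity gives $0\le H\le H_k+k\ln2$ as quadratic forms, so $\Tr\rho H$ is bounded on $F$.

Let $\rho_n\to\rho$ in $F$. Then $X_n=\rho_n^{1/2}$ converges to $X=\rho^{1/2}$ in Hilbert--Schmidt norm, since $\|X_n-X\|_2^2\le\|\rho_n-\rho\|_1$ \cite{PS}. The sequence $H_k^{1/2}X_n$ is bounded in that norm, so it converges weakly to $H_k^{1/2}X$. Therefore
\begin{align*}
\limsup_n\|H^{1/2}(X_n-X)\|_2^2&\le\limsup_n\|H_k^{1/2}(X_n-X)\|_2^2\\
&=\limsup_n\Tr\rho_nH_k-\Tr\rho H_k\le\alpha_k(\rho)-h(\rho).
\end{align*}
Taking the infimum over $k$ shows that $\Tr\rho H$ is continuous on $F$.

Since $\Tr e^{-H}=1$, the spectral projections of $H$ on bounded intervals have finite rank. The bound on $\Tr\rho H$ then makes the closed set $F$ compact. By Dini's theorem, the continuous functions $\Tr\rho(H-n)^+$ decrease to zero uniformly on $F$. The construction \eqref{chi}, with $H$ in place of $\psi$, gives $\chi$.\done

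\begin{thebibliography}{99}

\bibitem{IM} P.~Ishwar and P.~Moulin, ``On the existence and characterization of the maxent distribution under general moment inequality constraints,'' \emph{IEEE Trans. Inform. Theory}, vol.~51, no.~9, 2005; arXiv:cs/0506013.

\bibitem{T} F.~Tops{\o}e, ``Information theoretical optimization techniques,'' \emph{Kybernetika}, vol.~15, pp.~8--27, 1979.

\bibitem{C} I.~Csisz\'ar, ``I-divergence geometry of probability distributions and minimization problems,'' \emph{Ann. Probab.}, vol.~3, pp.~146--158, 1975.

\bibitem{HT} P.~Harremo\"es and F.~Tops{\o}e, ``Maximum entropy fundamentals,'' \emph{Entropy}, vol.~3, pp.~191--226, 2001.

\bibitem{CM} I.~Csisz\'ar and F.~Mat\'u\v{s}, ``Generalized minimizers of convex integral functionals, Bregman distance, Pythagorean identities,'' \emph{Kybernetika}, vol.~48, 2012; arXiv:1202.0666.

\bibitem{BN} O.~Barndorff-Nielsen, \emph{Information and Exponential Families in Statistical Theory}. Wiley, 1978.

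\bibitem{J} M.~Junk, ``Maximum entropy for reduced moment problems,'' \emph{Math. Models Methods Appl. Sci.}, vol.~10, pp.~1001--1025, 2000.

\bibitem{HLT} C.~D. Hauck, C.~D. Levermore, and A.~L. Tits, ``Convex duality and entropy-based moment closures: Characterizing degenerate densities,'' \emph{SIAM J. Control Optim.}, vol.~47, pp.~1977--2015, 2008.

\bibitem{Ta} R.~V. Tabri, ``The information projection in moment inequality models: Existence, dual representation, and approximation,'' arXiv:2107.07140.

\bibitem{G} M.~Godavarti, ``Convergence of differential entropies---II,'' arXiv:2602.13493.

\bibitem{S1} M.~E. Shirokov, ``Entropic characteristics of subsets of states,'' arXiv:quant-ph/0510073.

\bibitem{S3} M.~E. Shirokov, ``On discontinuity of information characteristics of quantum systems and channels,'' arXiv:1602.05930.

\bibitem{S2} M.~E. Shirokov, ``On a conjectured property of the von Neumann entropy valid in the commutative case,'' arXiv:1201.1093.

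\bibitem{P} M.~S. Pinsker, \emph{Information and Information Stability of Random Variables and Processes}. Holden-Day, 1964.

\bibitem{K} J.~Koml\'os, ``A generalization of a problem of Steinhaus,'' \emph{Acta Math. Acad. Sci. Hungar.}, vol.~18, pp.~217--229, 1967.

\bibitem{E} I.~Ekeland, ``On the variational principle,'' \emph{J. Math. Anal. Appl.}, vol.~47, pp.~324--353, 1974.

\bibitem{ET} I.~Ekeland and R.~Temam, \emph{Convex Analysis and Variational Problems}. North-Holland, 1976.

\bibitem{R} R.~T. Rockafellar, \emph{Convex Analysis}. Princeton Univ. Press, 1970.

\bibitem{Si} S.~Simons, ``A convergence theorem with boundary,'' \emph{Pacific J. Math.}, vol.~40, pp.~703--708, 1972.

\bibitem{OP} M.~Ohya and D.~Petz, \emph{Quantum Entropy and Its Use}. Springer, 1993.

\bibitem{PS} R.~T. Powers and E.~St{\o}rmer, ``Free states of the canonical anticommutation relations,'' \emph{Comm. Math. Phys.}, vol.~16, pp.~1--33, 1970.

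\end{thebibliography}
\end{document}
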